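\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\jh}{\hat\jmath}
\newcommand{\js}{\hat\jmath^{*}}
\newcommand{\Sh}{\hat S}
\newcommand{\eps}{\varepsilon}
\newcommand{\HSIC}{\mathrm{HSIC}}
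\newcommand{\Rsim}{R_{\mathrm{sim}}}
\newcommand{\Rloc}{R_{\mathrm{loc}}}

\title{Model-Free Post-Selection Inference\\ is as Hard as Simultaneous Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selective inference rests on the premise that a statistician who knows the selection rule can do better than one who guards against all rules. We show that, without a model, this premise fails in the minimax sense. We exhibit one explicit, deterministic, polynomial-time rule after which inference on the single selected target is as hard as simultaneous inference on all targets. For every dominated i.i.d.\ model with one unrestricted nuisance feature, every finite family of targets and every sample size, the two minimax error probabilities differ by at most a factor of two. For regular targets they agree asymptotically, so the PoSI constant is the exact efficiency bound, even among procedures tailored to the rule. After the same rule, no conditional test has guaranteed power above its level. In ultra-high dimension, the ordinary HSIC-Lasso with a fixed penalty is itself such a rule. The proofs use a cryptographic protocol, carried by the nuisance feature, that lets a known rule consult the true distribution while revealing only its own output.
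\end{abstract}

\section{Introduction}
Most data analyses first decide which parameters are worth reporting and then quantify the uncertainty about them. When both steps use the same observations, classical confidence statements lose their guarantees. Two paradigms restore them without setting data aside.

\citet{berk} widen all intervals by a common factor, the PoSI constant, so that they cover simultaneously. This is valid after any selection, but for $p$ regressors the factor can be of order $\sqrt p$. They therefore ask for methods adapted to a specific, strictly followed selection protocol. The second paradigm supplies such methods. \citet{lee} and \citet{fithian} condition on the selection event, and \citet{andrews} and \citet{zrnic} use the rule to shorten simultaneous intervals. Each of these methods needs a parametric model, a Gaussian approximation or some structure in the rule.

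Feature selection, meanwhile, has become model-free. HSIC-Lasso \citep{yamada14} detects non-linear dependence through the Hilbert-Schmidt independence criterion (HSIC) of \citet{gretton}. \citet{yamada18} and \citet{freidling} carried conditional inference over to HSIC-based selection in fixed dimension. The latter still reserve one fold of the data for screening and tuning, and they raise the question of how to dispense with it. Behind this lies a general question: if the entire selection procedure is known, how much can be gained over simultaneous inference without distributional assumptions?

Earlier lower bounds do not answer it. \citet{berk} show that their constant cannot be reduced for intervals \emph{centred at the least squares estimate}. \citet[Theorem~3.1]{kuchibhotla} show that \emph{one} family of intervals which is valid after \emph{all} rules must be simultaneous. In both results the procedure is fixed before the rule, whereas selective inference fixes the rule first. \citet{leeb} concern the estimation of post-selection distributions, and \citet{tibshirani} show that one particular pivot fails in high dimension.

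The closest results come from learning theory. \citet{elder} uses error-correcting codes to build posteriors that are very uncertain in one direction. \citet{gastpar} show that the risk of certain known algorithms cannot be estimated in overparametrised problems. \citet{feldman} use codes to bound from below the mean squared error for the probability of a data-dependent event on a finite alphabet. These works treat particular problems and do not compare with simultaneous inference in general.

We study the following problem. A deterministic selection rule is announced. The statistician then chooses any procedure, observes $n$ i.i.d.\ data points and has to cover only the selected target. How short can the interval be? We make four contributions. First, we show that a nuisance feature can hand a known rule any symmetric signal about the sample \emph{and the true distribution}, and reveal nothing else (Theorem~\ref{th:oracle}). Second, we deduce that selective and simultaneous inference are equivalent in finite samples up to a factor of two in the level (Theorem~\ref{th:finite}). Third, we remove this factor for regular targets, which identifies the PoSI constant as the efficiency bound of post-selection inference (Theorem~\ref{th:local}). Finally, we determine the power available to conditional tests (Theorem~\ref{th:test}) and show that HSIC-Lasso is itself subject to these limits (Theorem~\ref{th:lasso}).

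\section{Background}
We review simultaneous inference, HSIC-Lasso and the cryptographic notion on which our lower bounds are built. Throughout, $[m]=\{1,\dots,m\}$, and estimators and tests may be randomised.

\subsection{PSI with Simultaneous Intervals}
Let $\bW=(W_1,\dots,W_n)$ be an i.i.d.\ sample from a distribution $P$ in a model $\Ps$ on a measurable space $\Ws$, and let $\theta_1,\dots,\theta_m\colon\Ps\to\R$ be the potential targets. Post-selection inference (PSI) concerns $\theta_{\jh}(P)$, where the \emph{selection rule} $\jh$ is a measurable function of the data with values in $[m]$.

We use the standard notion of a regular target \citep[Chapter~25]{vdv}. For a bounded function $g$ with $\E_{P_0}g=0$, put $dP_{n,g}=(1+g/\sqrt n)\,dP_0$.

\begin{definition}\label{def:regular}
The targets are \emph{regular at $P_0$} if there are $\psi_j\in L^2(P_0)$ with mean zero and variance $\sigma_j^2>0$ such that, for every such $g$, $P_{n,g}\in\Ps$ for large $n$ and
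\[
\sqrt n\,\big(\theta_j(P_{n,g})-\theta_j(P_0)\big)\to\E_{P_0}[\psi_j g],\qquad j\in[m].
\]
Let $T=\max_j|Z_j|$, where $(Z_j)$ is a centred Gaussian vector with the same covariance as $(\psi_j/\sigma_j)$. The \emph{PoSI constant} $K_\alpha$ is the $(1-\alpha)$-quantile of $T$.
\end{definition}

If $\hat\theta_j=\theta_j(P_0)+n^{-1}\sum_i\psi_j(W_i)+o_{P_0}(n^{-1/2})$, the intervals $\hat\theta_j\pm K_\alpha\sigma_j/\sqrt n$ have asymptotic simultaneous coverage $1-\alpha$. They are therefore valid after every rule, cf.\ \citet{bachoc}.

\subsection{HSIC-Lasso}
For features $X^{(1)},\dots,X^{(p)}$ and a response $Y$, let $\bar K^{(s)}$ and $\bar L$ be the $n\times n$ kernel matrices, centred so that all rows and columns sum to zero. With the Frobenius inner product, $n^{-2}\langle\bar K^{(s)},\bar L\rangle$ estimates $\HSIC(X^{(s)},Y)$. HSIC-Lasso selects $\Sh=\{s:\hat\beta_s>0\}$, where $\hat\beta$ is any minimiser of
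\begin{equation}\label{eq:lasso}
\frac1{2n^2}\Big\|\bar L-\sum_{s=1}^p\beta_s\bar K^{(s)}\Big\|^2+\lambda\sum_{s=1}^p\beta_s
\qquad\text{over }\beta\in[0,\infty)^p .
\end{equation}

\subsection{Private Simultaneous Messages}
In the model of \citet{fkn}, several parties share a random key and each sends one message to a referee. The referee learns a prescribed function of their inputs and nothing more. In the \emph{ad hoc} version of \citet{bgik} and \citet{bik}, exactly $n$ out of many parties take part, and it is not known in advance which ones.

Our starting point is that an i.i.d.\ sample has this structure. The population is the set of parties, the key is part of the unknown distribution, the sampled individuals are the participants, and the selection rule is the referee. Cryptographic lower bounds are familiar from adaptive data analysis \citep{hardt}, where the adversary is simply told the distribution. Information hidden in a covariate also underlies the hardness of conditional independence testing \citep{shah}.

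\section{PSI for a Known Selection Rule}
We now state our results. All proofs are given in the appendix.

\subsection{A Universal Selection Rule}
We express model-freeness in a minimal way: besides $W_i$, each observation contains one integer-valued feature $U_i$ about which nothing is assumed. We write $\bU=(U_1,\dots,U_n)$ and denote by $P^+$ the set of all distributions of $(W,U)$ on $\Ws\times\Nat$ under which $W\sim P$. The targets depend on $P$ only. Rules, estimators and tests may all use $(\bW,\bU)$.

For a prime $q$, let $\F=\{0,\dots,q-1\}$ be the field of integers modulo $q$ and $\F^*=\F\setminus\{0\}$. A \emph{message for $q$} is a natural number which encodes, in a fixed standard way, a tuple
\[
\big(q,\ I,\ x,\ (y_s)_{s\in\F},\ (f_{s,l})_{s\in\F,\;l\in\F^*\setminus\{I\}}\big),
\qquad I\in\F^*,\quad x,\,y_s,\,f_{s,l}\in\F .
\]
We call $I$ its \emph{label}.

\begin{definition}\label{def:rule}
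Suppose that $U_1,\dots,U_n$ are messages for the same prime $q>n$ with distinct labels $I_1,\dots,I_n$, and denote the other entries of $U_i$ by $x_i$, $y^i_s$ and $f^i_{s,l}$. Computing in $\F$, put $S=\sum_ix_i$. For $l\in\F^*\setminus\{I_1,\dots,I_n\}$, let $r_l$ be the value at $0$ of the polynomial of degree less than $n$ through the points $(I_i,f^i_{S,l})$, $i\in[n]$. The \emph{decoder} is
\[
D=\sum_{i}y^i_S+\sum_lr_l\ \in\{0,\dots,q-1\}.
\]
For all other data, $D=0$. The \emph{universal rule} $\js$ selects the element of $[m]$ that is congruent to $D$ modulo $m$.
\end{definition}

This rule is deterministic, symmetric in the observations and computable in time polynomial in the length of its input. It depends on $n$ and $m$, but not on the model, the targets or the level.

Let $\G$ be a finite measurable partition of $\Ws$ and let $N$ be the vector of cell counts of $\bW$. A \emph{table} is a map $\tau$ from the possible values of $N$ to $\{0,\dots,q-1\}$.

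\begin{theorem}\label{th:oracle}
Let $q>(n+1)^{|\G|}$ be prime. There is a finite set $\Omega$ of keys and, for every distribution $P$ on $\Ws$, table $\tau$ and key $\omega$, a distribution $Q_{P,\tau,\omega}\in P^+$ under which $U$ is a message for $q$. Writing $\Delta$ for the event that the $n$ labels are distinct, these distributions have the following properties.
\begin{enumerate}
\item[(i)] Under $Q_{P,\tau,\omega}^n$, the event $\Delta$ is independent of $\bW$, its probability $\rho\geq1-n^2/q$ depends only on $n$ and $q$, and $D=\tau(N)\one_\Delta$.
\item[(ii)] For every statistic $\delta(\bW,\bU)$ there is a randomised statistic $\delta'(\bW,t)$, depending on neither $P$ nor $\tau$, such that the following holds. If $\omega$ is uniform on $\Omega$ and the data are drawn from $Q_{P,\tau,\omega}^n$, then the law of $(\bW,\delta)$ given $\Delta$ equals the law of $(\bW,\delta'(\bW,\tau(N)))$ under $P^n$.
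\end{enumerate}
\end{theorem}

The table may be chosen with knowledge of $P$. For instance, it may name the target whose estimate is furthest from the truth. By (i), the known rule then selects this target. By (ii), a statistician who sees all the data learns from $\bU$ only which target was named; in particular, $\bU$ does not disclose the sign of the error.

The proof combines the ad hoc protocol for sums of \citet{bgik} and \citet{bik}, which is based on secret sharing \citep{shamir}, with conditional disclosure of secrets \citep{gertner}. These cryptographic ingredients are known. What is new is their use for statistical lower bounds.

\subsection{Equivalence in Finite Samples}
Fix tolerances $w_j\colon\Ps\to[0,\infty)$. The minimax error probabilities of simultaneous inference and of inference after a known rule $\jh$ are
\begin{align*}
\Rsim&=\inf_{\hat\theta_1,\dots,\hat\theta_m}\ \sup_{P\in\Ps}\ P^n\big(|\hat\theta_j-\theta_j(P)|>w_j(P)\text{ for some }j\big),\\
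R(\jh)&=\inf_{\hat\theta}\ \sup_{P\in\Ps}\ \sup_{Q\in P^+}\ Q^n\big(|\hat\theta-\theta_{\jh}(P)|>w_{\jh}(P)\big).
\end{align*}
In the first line the estimators are functions of $\bW$. In the second, $\hat\theta$ is a function of $(\bW,\bU)$ chosen with knowledge of $\jh$.

For constant $w_j$, these are the best error levels of confidence intervals of half-width $w_j$. Intervals of random length are included as well. If an interval covers with probability $1-\alpha$ and its half-width exceeds $w_{\jh}(P)$ with probability at most $\alpha'$, its midpoint shows that $R(\jh)\leq\alpha+\alpha'$.

\begin{theorem}\label{th:finite}
Let $\Ps$ be dominated by a $\sigma$-finite measure. For all $n$ and $m$, all targets and all tolerances,
\[
\tfrac12\,\Rsim\ \leq\ R(\js)\ \leq\ \sup_{\jh}R(\jh)\ \leq\ \Rsim .
\]
\end{theorem}

Thus, whatever accuracy is attainable for the one selected target at $95\%$ confidence is attainable for all targets at once at $90\%$. No smoothness of the targets and no relation between $m$ and $n$ is required.

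For the proof, we take a least favourable prior for the simultaneous problem. We split the posterior greedily into pairs of distributions that disagree about some target, and let the table announce the pair which contains the truth.

\begin{remark}
The factor $1/2$ cannot be improved. Let $\Ps$ consist of $m$ distinct distributions whose $n$-fold products are within $\eps$ of each other in total variation, and put $\theta_j(P_a)=\one\{j=a\}$ and $w_j=1/3$. Then $\Rsim\geq1-1/m-\eps$, whereas a fair coin gives $R(\jh)\leq1/2$ for every rule.
\end{remark}

\subsection{The Efficiency Bound}
For regular targets the factor disappears. For $c>0$, the local asymptotic minimax error of a sequence of rules is
\[
\Rloc(\jh,c)=\inf_{(\hat\theta_n)}\ \sup_g\ \limsup_{n\to\infty}\ \sup_{Q\in P_{n,g}^+}
Q^n\Big(\sqrt n\,\big|\hat\theta_n-\theta_{\jh}(P_{n,g})\big|>c\,\sigma_{\jh}\Big).
\]

\begin{theorem}\label{th:local}
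Let the targets be regular at $P_0$ and let $\Prob(T>c)<1/2$. Then
\[
\Rloc(\js,c)\ =\ \sup_{\jh}\Rloc(\jh,c)\ =\ \Prob(T>c).
\]
In particular, for $0<\alpha<1/2$, intervals of half-width $c\,\sigma_{\js}/\sqrt n$ with local asymptotic coverage $1-\alpha$ exist if and only if $c\geq K_\alpha$.
\end{theorem}

For $m=1$, this is the classical efficiency bound for confidence intervals. For $m>1$, it says that no bias correction, conditioning or resampling shortens the simultaneous interval after $\js$ by any constant factor. This holds at every $P_0$ and for every correlation structure. The bound also applies to conditionally valid intervals, because they are valid unconditionally. For each fixed error in the lower bound, the nuisance feature needs only polynomially many bits in $n$.

The proof reduces the problem, by Theorem~\ref{th:oracle}, to a Gaussian game in which the selection may depend on the noise. Ehrhard's inequality shows that the centred interval is optimal in this game.

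\subsection{Conditional Tests}
We next consider a test $\varphi\in[0,1]$ that is carried out only on the selection event $\{D=1\}$. Let $P_0$ belong to the null hypothesis and let $P_1\ll P_0$ be an alternative. We require
\begin{equation}\label{eq:level}
\E_{Q^n}\big[\varphi\,\one\{D=1\}\big]\leq\alpha\,Q^n(D=1)+\gamma\qquad\text{for all }Q\in P_0^+ ,
\end{equation}
where $0<\alpha<1$ and $0\leq\gamma\leq1-\alpha$. For $\gamma=0$, this is control of the selective type-I error. A positive $\gamma$ excuses rare selections. Let $\mathrm{NP}_n(v)$ be the power of the most powerful level-$v$ test of $P_0^n$ against $P_1^n$.

\begin{theorem}\label{th:test}
If $\varphi$ satisfies \eqref{eq:level}, then for every $\eps>0$ there is $Q\in P_1^+$ with $Q^n(D=1)\geq1-\eps$ and
\[
\E_{Q^n}[\varphi]\ \leq\ \alpha+(1-\alpha)\,\mathrm{NP}_n\Big(\frac{\gamma}{1-\alpha}\Big)+\eps .
\]
\end{theorem}

The bound, without $\eps$, is attained by a test that ignores the selection: reject if the unconditional test at level $\gamma/(1-\alpha)$ rejects, and otherwise with probability $\alpha$. For $\gamma=0$, the power is at most $\alpha+\eps$ at every sample size, although the selection is nearly certain.

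\subsection{HSIC-Lasso as a Hard Rule}
The rule $\js$ is artificial. However, in ultra-high dimension HSIC-Lasso can be made to execute it by the distribution of the features alone.

We use the Gaussian kernel $k$ with a fixed bandwidth for all variables and put $B=(1-k(1,-1))/2$. For $0<a<1/m$, let $P_a$ be the distribution on $\{-1,1\}^{m+1}$ under which $X^{(1)},\dots,X^{(m)}$ are independent and uniform and $\E[Y\,|\,X]=a\sum_jX^{(j)}$. On this space $\HSIC(X^{(j)},Y)=B^2\operatorname{cov}(X^{(j)},Y)^2$. Hence the HSIC-targets $\theta_j=\HSIC(X^{(j)},Y)$, $j\in[m]$, are regular at $P_a$, with $\psi_j=2B^2a(X^{(j)}Y-a)$. We regard these $m$ features as the ones of interest and further features as controls.

\begin{theorem}\label{th:lasso}
Fix $m$, $a$ and $0<\lambda<a^2B^2$. There is a sequence $p_n$, with $\log p_n$ bounded by a polynomial in $n$, such that the following holds for the HSIC-Lasso \eqref{eq:lasso} on $p_n$ real features.
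\begin{enumerate}
\item[(i)] There are families $\mathcal Q_n$ of distributions on $\R^{p_n+1}$ such that, with probability tending to one uniformly over $\mathcal Q_n$, the set $\Sh\cap[m]$ consists of a single index $\jh$. Moreover, if $\Prob(T>c)<1/2$, every sequence of estimators satisfies
\[
\limsup_{n\to\infty}\ \sup_{Q\in\mathcal Q_n}Q^n\Big(\sqrt n\,\big|\hat\theta_n-\theta_{\jh}\big|>c\,\sigma_{\jh}\Big)\ \geq\ \Prob(T>c).
\]
\item[(ii)] Let $m=1$ and let $\varphi_n$ be tests with $\E[\varphi_n\,|\,1\in\Sh]\leq\alpha$ under every distribution on $\R^{p_n+1}$ for which $X^{(1)}$ and $Y$ are independent and $\{1\in\Sh\}$ has positive probability. Then there are distributions $Q_n$ with $(X^{(1)},Y)\sim P_a$ such that $Q_n^n(1\in\Sh)\to1$ and $\E_{Q_n^n}[\varphi_n\,|\,1\in\Sh]\leq\alpha$ for all large $n$.
\end{enumerate}
\end{theorem}

Part (ii) concerns the target and the conditioning event used by \citet{freidling}. For $a=0.98$, the feature equals the response $99\%$ of the time and is almost always selected, yet no valid conditional test beats a coin. The polyhedral lemma holds in the Gaussian model for any number of features. By Theorem~\ref{th:lasso}, this property has no model-free counterpart with guaranteed power.

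The proof exploits the removal of redundant features, which is the purpose of HSIC-Lasso. We add near-duplicates of $X^{(j)}$ that displace it exactly when $D\neq j$.

\section{Examples}
We illustrate the bounds in three settings.

\subsection{Linear Regression}
Let $W=(X,Y)$ with $X\in\R^p$, and let the targets be the $p2^{p-1}$ population least squares coefficients in all submodels. Under $P_0$, let $\E[XX^T]=\Sigma$ be positive definite and let $Y$ be standard normal and independent of $X$. The coefficient of feature $j$ in submodel $S$ has influence function $\mathrm e_j^T\Sigma_{SS}^{-1}X_SY$. Hence $K_\alpha$ is the constant of \citet{berk} for known variance and a design with Gram matrix $\Sigma$. They construct designs for which it is of order $\sqrt p$. By Theorem~\ref{th:local}, this full inflation is needed for one coefficient chosen by one known rule.

\subsection{Kernel Targets}
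For bounded kernels, HSIC is the mean of a bounded function of four observations. The partial targets of \citet{freidling} are smooth functions of such means whenever the matrix of HSIC-values between the features is invertible. Theorem~\ref{th:local} therefore applies to both kinds of target as long as their influence functions do not vanish. Degenerate targets and growing dimension are covered by Theorem~\ref{th:finite}, with tolerances such as $w_j(P)=C\big(\sqrt{\theta_j(P)/n}+1/n\big)$ for HSIC, where $C$ may depend on $m$.

\subsection{The Risk of a Learning Algorithm}
Let the targets be the error probabilities of binary classifiers, so that a selection rule is a learning algorithm. For a class of VC dimension $d$, the training error is uniformly accurate to order $\sqrt{d/n}$. An estimate specific to the algorithm cannot improve on this rate in general.

\begin{corollary}\label{cor:vc}
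Let a class of binary classifiers have VC dimension $d$ with $1\leq d\leq n$, and let the data contain one further feature $U$ which the classifiers ignore. There is a deterministic learning algorithm for this class such that every estimator of its risk, under some distribution, errs by more than $\frac1{80}\sqrt{d/n}$ with probability at least $1/9$.
\end{corollary}

\section{Discussion and Outlook}
Simultaneous intervals are usually regarded as conservative because they protect against rules that nobody uses. Our results show that, without a model, knowledge of the rule is by itself no reason to expect shorter intervals. A method that improves on them must rely on a property of the rule, such as stability, randomisation or dependence on few asymptotically Gaussian statistics, or on a restriction of the distribution. In particular, the first fold of \citet{freidling} cannot be dropped for arbitrary screening and tuning procedures while keeping powerful conditional tests.

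The theorems are worst-case statements. They do not say that every rule is hard, and they do not contradict asymptotic results for HSIC-Lasso in fixed dimension. They concern intervals rather than general confidence sets, and the unfavourable distributions are tuned to the sample size.

Two questions remain open. First, Theorem~\ref{th:lasso} uses exponentially many features, and we do not know the smallest dimension at which its conclusions hold. Second, it would be useful to find the weakest restriction on the nuisance features under which knowing the rule always helps.

\appendix
\section{Proofs}

\subsection{Intermediary Results}
We use three classical facts. The standard normal distribution function is denoted by $\Phi$.
\begin{enumerate}
\item[(F1)] \citep{fan} Let $\mathcal X$ be a compact convex set in a Hausdorff topological vector space and let $\mathcal Y$ be convex. If $\Psi\colon\mathcal X\times\mathcal Y\to\R$ is affine in each argument and lower semicontinuous in the first, then $\min_x\sup_y\Psi=\sup_y\min_x\Psi$.
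\item[(F2)] (\citealp{lecam}; \citealp[Chapter~3]{liese}) Consider a dominated experiment, a compact metric action space and a bounded loss that is lower semicontinuous in the action. The minimax risk over randomised procedures equals the supremum of the Bayes risks over finitely supported priors.
\item[(F3)] \citep{ehrhard} For a standard Gaussian vector $Z$ and convex sets $A,A'$ with probabilities in $(0,1)$,
\[
\Phi^{-1}\big(\Prob(Z\in\tfrac12A+\tfrac12A')\big)\geq\tfrac12\Phi^{-1}\big(\Prob(Z\in A)\big)+\tfrac12\Phi^{-1}\big(\Prob(Z\in A')\big).
\]
\end{enumerate}

The next lemma solves the Gaussian game behind Theorem~\ref{th:local}. One player sees the noise and names a target. The other learns only the name and shifts the interval.

\begin{lemma}\label{lem:game}
Let $Z\sim\mathcal N(0,\mathrm{Id}_d)$, let $\eta_1,\dots,\eta_m\in\R^d$ be non-zero and put $T_j=|\eta_j^TZ|$. Suppose that $v:=\Prob(\max_jT_j>c)\leq1/2$. For every $\eps>0$ there is a Markov kernel $\kappa(j\,|\,z)$ from $\R^d$ to $[m]$ such that
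\[
\sum_{j=1}^m\ \inf_{b\in\R}\ \E\big[\kappa(j\,|\,Z)\,\one\{|\eta_j^TZ-b|>c\}\big]\ \geq\ v-\eps .
\]
\end{lemma}

\begin{proof}
We consider only even kernels, $\kappa(j\,|\,z)=\kappa(j\,|\,{-z})$. For these, the expectation in the statement is an even function of $b$. Averaging over $Z$ and $-Z$ shows that, for $b\geq0$, it is at least $\E[\kappa(j\,|\,Z)f(T_j,b)]$, where
\[
f(t,b)=\tfrac12\one\{t>c+b\}+\tfrac12\one\{t>c-b\},\qquad b\in[0,\infty].
\]
As $T_j$ has no atoms, the latter expectation is continuous in $b\in[0,\infty]$. Let $\mu=(\mu_1,\dots,\mu_m)$ range over $m$-tuples of probability measures on $[0,\infty]$, which form a weakly compact convex set. By (F1),
\begin{equation}\label{eq:swap}
\sup_\kappa\sum_j\min_b\E[\kappa(j\,|\,Z)f(T_j,b)]=\min_\mu\ \E\Big[\max_j\int f(T_j,b)\,\mu_j(db)\Big].
\end{equation}
It remains to show that the right-hand side is at least $v$.

Fix $\mu$. Let $b_j$ be the quantile function of $\mu_j$ evaluated at one common uniform variable $V$, independent of $Z$. For fixed $t\in[0,\infty)^m$ we claim that
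\begin{equation}\label{eq:nested}
\max_j\E f(t_j,b_j)=\tfrac12\Prob(t_j>c+b_j\text{ for some }j)+\tfrac12\Prob(t_j>c-b_j\text{ for some }j).
\end{equation}
Suppose first that all $t_j\leq c$. Then the first probability vanishes and $\E f(t_j,b_j)=\frac12\Prob(b_j>c-t_j)$. The events $\{b_j>c-t_j\}$ are upper intervals in $V$, hence nested, and \eqref{eq:nested} follows. Otherwise, the second probability is one. The maximum is then attained among the $j$ with $t_j>c$, for which $\E f(t_j,b_j)=\frac12+\frac12\Prob(b_j<t_j-c)$. These events are nested as well, and \eqref{eq:nested} follows again.

Put $G_\pm=\Prob(T_j\leq c\pm b_j\text{ for all }j\mid V)$. By \eqref{eq:nested}, the expectation on the right of \eqref{eq:swap} equals $1-\frac12\E[G_++G_-]$. So it suffices to prove $G_++G_-\leq2(1-v)$.

If $G_-=0$, this holds because $v\leq1/2$. Otherwise all $b_j$ are finite and $G_\pm\in(0,1)$. The Minkowski average of the two polyhedra defining $G_\pm$ lies in $\{z:\max_j|\eta_j^Tz|\leq c\}$. With $u=\Phi^{-1}(1-v)\geq0$, (F3) gives $\Phi^{-1}(G_+)+\Phi^{-1}(G_-)\leq2u$. Write $G_+=\Phi(u+x)$ with $x\geq0$. Then
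\[
G_++G_-\leq\Phi(u+x)+\Phi(u-x)\leq2\Phi(u),
\]
where the last step uses $u\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:oracle}}
\emph{Construction.} Put $x(w)=(n+1)^{e-1}$ if $w$ lies in the $e$-th cell of $\G$. Then $S=\sum_ix(W_i)$ is less than $q$, and its digits in base $n+1$ are the counts $N$. We may therefore regard $\tau$ as a function on $\F$ with $\tau(S)=\tau(N)$, extended by zero. All further arithmetic is in $\F$, where $n$ is invertible.

A key $\omega$ consists, for every $s\in\F$, of an element $a_s\in\F$ and polynomials $F_{s,l}$, $l\in\F^*$, of degree less than $n$ with $\sum_lF_{s,l}(0)=0$. To draw from $Q_{P,\tau,\omega}$, draw $W\sim P$ and an independent uniform label $I\in\F^*$. Let $U$ be the message with label $I$ and entries
\[
x=x(W),\qquad y_s=a_s\,x(W)+n^{-1}\big(\tau(s)-a_s s\big)+F_{s,I}(0),\qquad f_{s,l}=F_{s,l}(I)\quad(l\neq I).
\]

\emph{Proof of (i).} The labels are independent of $\bW$, and two of them coincide with probability at most $\binom n2/(q-1)\leq n^2/q$. Outside $\Delta$, we have $D=0$ by definition. On $\Delta$, let $J=\{I_1,\dots,I_n\}$ and define
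\[
z_{s,l}=y^i_s\quad\text{if }l=I_i,\qquad z_{s,l}=F_{s,l}(0)\quad\text{if }l\notin J .
\]
Since the constant terms of the polynomials sum to zero,
\begin{equation}\label{eq:sum}
\sum_{l\in\F^*}z_{s,l}=v_s:=\tau(s)+a_s(S-s).
\end{equation}
For $l\notin J$, the messages contain the values of $F_{S,l}$ at $n$ distinct points. Hence $r_l=z_{S,l}$ in Definition~\ref{def:rule}, and $D=v_S=\tau(N)$.

\emph{Proof of (ii).} Let $\omega$ be uniform and condition on $\bW$ and on distinct labels. The parts of the messages that belong to different $s$ are then independent. Fix $s$ and condition on $a_s$ as well.

The vector $(F_{s,l}(0))_l$ is uniform among the vectors with sum zero, and $(z_{s,l})_l$ is a fixed translate of it. By \eqref{eq:sum}, $(z_{s,l})_l$ is uniform among the vectors with sum $v_s$. Given this vector, the polynomials $F_{s,l}$ are independent, and each is uniform subject to its constant term. There are two cases.
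\begin{itemize}
\item If $l\notin J$, the messages contain the values on $J$ of a uniform polynomial with constant term $z_{s,l}$.
\item If $l\in J$, they contain only the values of $F_{s,l}$ on $J\setminus\{l\}$. A polynomial of degree less than $n$ corresponds bijectively to its values at these $n-1$ points and at $0$. So these values are uniform on $\F^{n-1}$, whatever the constant term.
\end{itemize}
Thus the law of the part belonging to $s$ depends on $(\tau,a_s)$ only through $v_s$. For $s\neq S$, $v_s$ is uniform on $\F$ because $a_s$ is. For $s=S$, it equals $\tau(N)$.

Given $\bW$ and $\Delta$, the labels are uniform among distinct tuples. Consequently, the law of $\bU$ given $\bW$ and $\Delta$ is $\Gamma(\cdot\,|\,\bW,\tau(N))$ for a Markov kernel $\Gamma$ that depends on neither $P$ nor $\tau$. Set $\delta'(\bW,t)=\delta(\bW,\bU')$ with $\bU'\sim\Gamma(\cdot\,|\,\bW,t)$.\qed

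\medskip
We record a consequence. Let $\kappa(t\,|\,N)$ be a Markov kernel into $\{0,\dots,q-1\}$, which may depend on $P$. Draw the entries $\tau(N)$ independently from $\kappa(\cdot\,|\,N)$, and draw $\omega$ uniformly. A maximum is at least an average, so (i) and (ii) give, for all measurable sets $A_t$,
\begin{equation}\label{eq:transfer}
\max_{\tau,\omega}\ Q^n_{P,\tau,\omega}(\delta\in A_D)\ \geq\ \rho\sum_t\E_{P^n}\Big[\kappa(t\,|\,N)\,\one\{\delta'(\bW,t)\in A_t\}\Big].
\end{equation}
The maximum may be restricted to tables with values in the range of $\kappa$.

\subsection{Proof of Theorem~\ref{th:finite}}
The bound $R(\jh)\leq\Rsim$ follows by reporting $\hat\theta_{\jh}$. We turn to the lower bound.

\emph{Step 1: a least favourable prior.} Let $C(P)=\prod_j[\theta_j(P)-w_j(P),\theta_j(P)+w_j(P)]$. The loss $\one\{z\notin C(P)\}$ is lower semicontinuous on $[-\infty,\infty]^m$, and infinite actions never help. Fix $\eps>0$. By (F2), there is a prior $\pi$ on finitely many $P_1,\dots,P_b\in\Ps$ with Bayes risk at least $\Rsim-\eps$. Let $\nu(\bw)$ be the posterior on $[b]$, which is a symmetric function of the sample. The Bayes risk is $\E\,r(\bW)$, where the expectation is under $\sum_a\pi_aP_a^n$ and
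\[
r(\bw)=1-\max_{z}\sum_{a}\nu_a(\bw)\one\{z\in C(P_a)\}.
\]

\emph{Step 2: pairing.} Call $e=\{a,a'\}$ a \emph{conflict} if $C(P_a)\cap C(P_{a'})=\emptyset$. For each conflict, fix a coordinate $j(e)$ in which the two boxes have disjoint sides. Starting from the masses $\nu_a(\bw)$, go through the conflicts in a fixed order. At $e=\{a,a'\}$, let $x_e(\bw)$ be the smaller of the two remaining masses, and subtract it from both.

At the end, no two indices with positive remaining mass are in conflict. Axis-parallel boxes that intersect pairwise have a common point. Hence the total remaining mass is at most $1-r(\bw)$, that is,
\begin{equation}\label{eq:match}
2\sum_ex_e(\bw)\geq r(\bw).
\end{equation}

Give the conflicts distinct positive integer codes $t(e)\equiv j(e)\pmod m$. Define $\kappa_a(t(e)\,|\,\bw)=x_e(\bw)/\nu_a(\bw)$ for the conflicts $e\ni a$, with $0/0=0$, and put the remaining probability on $t=0$. Let $j(t)\in[m]$ be congruent to $t$ modulo $m$, and let $A_{a,t}=\{z\in\R:|z-\theta_{j(t)}(P_a)|>w_{j(t)}(P_a)\}$. For $e=\{a,a'\}$, we have $A_{a,t(e)}\cup A_{a',t(e)}=\R$. By Bayes' formula and \eqref{eq:match}, every randomised statistic $\delta'$ satisfies
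\begin{align}
\sum_a\pi_a\sum_t\E_{P_a^n}\big[\kappa_a(t\,|\,\bW)\one\{\delta'(\bW,t)\in A_{a,t}\}\big]
&\geq\E\sum_ex_e(\bW)\sum_{a\in e}\one\{\delta'(\bW,t(e))\in A_{a,t(e)}\}\notag\\
&\geq\tfrac12(\Rsim-\eps).\label{eq:bayes}
\end{align}

\emph{Step 3: discretisation.} Let $\mu=b^{-1}\sum_aP_a$, so that $P_a^n\leq b^n\mu^n$. Finite linear combinations of indicators of measurable rectangles are dense in $L^1(\mu^n)$. Hence there is a finite partition $\G$ such that the conditional expectations $\tilde\kappa_a$ of $\kappa_a$ under $\mu^n$, given the cells of $W_1,\dots,W_n$, satisfy
\[
\sum_t\E_{P_a^n}\big|\tilde\kappa_a(t\,|\,\bW)-\kappa_a(t\,|\,\bW)\big|\leq\eps\qquad\text{for all }a .
\]
Each $\tilde\kappa_a$ is a Markov kernel and is symmetric in the sample, so it depends on $N$ only.

Take a prime $q$ larger than $(n+1)^{|\G|}$, $n^2/\eps$ and all codes. For any estimator $\hat\theta$, apply \eqref{eq:transfer} with $\delta=\hat\theta$, $P=P_a$, the kernel $\tilde\kappa_a$ and the sets $A_{a,t}$. The statistic $\delta'$ is the same for all $a$, and $\js=j(D)$. Averaging over $\pi$ and using \eqref{eq:bayes}, we find
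\[
R(\js)\geq\tfrac12(\Rsim-\eps)-2\eps .
\]
Let $\eps\to0$.\qed

\subsection{Proof of Theorem~\ref{th:local}}
\emph{Upper bound.} Let $\hat\theta_j=\theta_j(P_0)+n^{-1}\sum_i\psi_j(W_i)$, or any estimator that differs from it by $o_{P_0}(n^{-1/2})$. By Le Cam's third lemma \citep[Example~6.7]{vdv} and regularity, the vector $\sqrt n(\hat\theta_j-\theta_j(P_{n,g}))/\sigma_j$ converges in law under $P_{n,g}^n$ to $(Z_j)$. Reporting $\hat\theta_{\jh}$ gives $\Rloc(\jh,c)\leq\Prob(T>c)$ for every sequence of rules.

For the lower bound, fix $\eps>0$ and a sequence of estimators. Let $\bar R$ be the value of $\sup_g\limsup_n\sup_Q$ in the definition of $\Rloc(\js,c)$ for this sequence.

\emph{Step 1: a finite submodel.} Choose a finite partition $\G$ such that each $\tilde\psi_j=\E_{P_0}[\psi_j\,|\,\G]/\sigma_j$ is close to $\psi_j/\sigma_j$ in $L^2(P_0)$. Let $\xi=(\xi_1,\dots,\xi_d)$ be an orthonormal basis of the span of the $\tilde\psi_j$, and write $\tilde\psi_j=\eta_j^T\xi$. From now on, $Z\sim\mathcal N(0,\mathrm{Id}_d)$, with density $\phi$. Since $T$ has no atoms, we can choose $\G$ and $c'>c$ such that all $\eta_j\neq0$ and
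\[
\Prob(T>c)-\eps\leq\Prob\big(\max_j|\eta_j^TZ|>c'\big)\leq\tfrac12 .
\]
Lemma~\ref{lem:game} provides a kernel $\kappa$ with
\begin{equation}\label{eq:value}
\sum_j\inf_b\E\big[\kappa(j\,|\,Z)\one\{|\eta_j^TZ-b|>c'\}\big]\geq\Prob(T>c)-2\eps .
\end{equation}
For $h\in\R^d$, write $P_{n,h}$ for $P_{n,g}$ with $g=h^T\xi$. This $g$ is bounded, centred and $\G$-measurable, so
\begin{equation}\label{eq:linear}
\sqrt n\,\big(\theta_j(P_{n,h})-\theta_j(P_0)\big)/\sigma_j\to\E_{P_0}[\tilde\psi_j\,h^T\xi]=\eta_j^Th .
\end{equation}

\emph{Step 2: the table.} The vector $Y_n=n^{-1/2}\sum_i\xi(W_i)$ is a function of $N$. Let $q_n$ be the least prime exceeding $\max\{(n+1)^{|\G|},n^3,m\}$. Then $\rho\to1$, and $q_n$ is polynomial in $n$ by Bertrand's postulate. Put $\delta_n=\sqrt n(\hat\theta_n-\theta_{\js}(P_0))/\sigma_{\js}$ and let $\delta_n'$ be as in Theorem~\ref{th:oracle}. It does not depend on $h$. With $\Lambda_{n,h}=dP_{n,h}^n/dP_0^n$, define
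\[
e_n(h)=\sum_j\E_{P_0^n}\Big[\Lambda_{n,h}\,\kappa(j\,|\,Y_n-h)\,\one\{|\delta_n'(\bW,j)-\eta_j^Th|>c'\}\Big].
\]
Fix $h$. By \eqref{eq:linear}, for large $n$ the event $|\delta_n-\eta_{\js}^Th|>c'$ implies $\sqrt n|\hat\theta_n-\theta_{\js}(P_{n,h})|>c\,\sigma_{\js}$. Applying \eqref{eq:transfer} with $P=P_{n,h}$ and the kernel $\kappa(\cdot\,|\,Y_n-h)$ gives $\limsup_ne_n(h)\leq\bar R$. For any $L>0$, the $e_n$ are eventually bounded by one on $[-L,L]^d$, so Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\limsup_n\ (2L)^{-d}\int_{[-L,L]^d}e_n(h)\,dh\leq\bar R .
\end{equation}

\emph{Step 3: the Gaussian limit.} Let $\tilde\Lambda_{n,h}=\exp(h^TY_n-|h|^2/2)=\phi(Y_n-h)/\phi(Y_n)$. As $\xi$ is bounded, a Taylor expansion of the logarithm and the law of large numbers give $\Lambda_{n,h}-\tilde\Lambda_{n,h}\to0$ in $P_0^n$-probability. Moreover,
\[
\E_{P_0^n}\Lambda_{n,h}^2=(1+|h|^2/n)^n,\qquad\E_{P_0^n}\tilde\Lambda_{n,h}^2\leq\exp\big(2|h|^2\sup|\xi|^2\big),
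\]
the latter by Hoeffding's lemma. So the convergence holds in $L^1$, boundedly in $h\in[-L,L]^d$, and we may replace $\Lambda_{n,h}$ by $\tilde\Lambda_{n,h}$ in \eqref{eq:fatou}.

Choose $L_0$ with $\Prob(\|Z\|_\infty>L_0)\leq\eps$ and let $L>L_0$. If $\|y\|_\infty\leq L-L_0$, the substitution $z=y-h$ and \eqref{eq:value} show that, for all real $\delta_1,\dots,\delta_m$,
\[
\sum_j\int_{[-L,L]^d}\phi(y-h)\,\kappa(j\,|\,y-h)\,\one\{|\delta_j-\eta_j^Th|>c'\}\,dh\geq\Prob(T>c)-3\eps .
\]
By the central limit theorem,
\[
\E_{P_0^n}\big[\one\{\|Y_n\|_\infty\leq L-L_0\}/\phi(Y_n)\big]\to(2L-2L_0)^d,
\]
since the function inside is bounded and almost everywhere continuous. Fubini's theorem and \eqref{eq:fatou} now give $\bar R\geq(1-L_0/L)^d\,(\Prob(T>c)-3\eps)$. Let $L\to\infty$ and then $\eps\to0$.

The last statement of the theorem follows because $\Rloc(\js,c)$ is non-increasing in $c$, while $\Prob(T>c)$ is continuous and strictly decreasing.\qed

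\subsection{Proof of Theorem~\ref{th:test}}
Let $\Lambda=dP_1^n/dP_0^n$, which is symmetric in the sample. As in Step~3 of the proof of Theorem~\ref{th:finite}, choose $\G$ such that $\bar\Lambda=\E_{P_0^n}[\Lambda\,|\,N]$ satisfies $\E_{P_0^n}|\Lambda-\bar\Lambda|\leq\eps/2$. Choose $q$ such that $\rho\geq1-\eps/2$. Apply Theorem~\ref{th:oracle} to $\delta=\varphi$, and put
\[
\varphi'(\bW)=\E[\delta'(\bW,1)\,|\,\bW],\qquad\bar\varphi(N)=\E_{P_0^n}[\varphi'\,|\,N].
\]

Use the table $\tau=\one\{\bar\varphi>\alpha\}$ and average \eqref{eq:level} for $Q_{P_0,\tau,\omega}$ over the keys. This gives $\rho\,\E_{P_0^n}(\bar\varphi-\alpha)_+\leq\gamma$. Hence $\rho(\bar\varphi-\alpha)_+/(1-\alpha)$ is a test of level $\gamma/(1-\alpha)$, and
\[
\rho\,\E_{P_1^n}\bar\varphi\leq\alpha+(1-\alpha)\,\mathrm{NP}_n\big(\gamma/(1-\alpha)\big).
\]
Furthermore, $\E_{P_1^n}\varphi'\leq\E_{P_0^n}[\bar\Lambda\varphi']+\eps/2=\E_{P_1^n}\bar\varphi+\eps/2$.

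Now use the constant table $\tau\equiv1$ under $P_1$. For every key, $D=1$ has probability $\rho$. The average of the power over the keys is at most $1-\rho+\rho\,\E_{P_1^n}\varphi'$, which is at most the claimed bound. Some key does not exceed the average.\qed

\subsection{Proof of Theorem~\ref{th:lasso}}
Let $\Ws=\{-1,1\}^{m+1}$, let $\G$ be its partition into points, and let $q=q_n$ be as in the proof of Theorem~\ref{th:local}.

\emph{Step 1: the features.} For every $j\in[m]$ and every $n$-tuple $u$ of messages for $q$ with $D(u)\neq j$, we add the feature
\[
X^{(j,u)}=\begin{cases}(1+\eps)X^{(j)},&\text{if }U\in\{u_1,\dots,u_n\},\\ X^{(j)}-\eps n^2\,Y,&\text{otherwise,}\end{cases}
\]
where $\eps=\eps_n>0$ is chosen below. Each feature is a fixed function of one observation $(W,U)$, so i.i.d.\ observations give i.i.d.\ feature vectors. There are at most $q^{q^2+2}$ messages. Hence the logarithm of the total number $p_n$ of features is bounded by a polynomial in $n$.

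We show that there is a neighbourhood $\mathcal O$ of $P_a$, not depending on $n$, such that the following holds for large $n$ and small $\eps$, for every sample in which the $U_i$ are messages for $q$, every minimiser of \eqref{eq:lasso} and every $j\in[m]$:
\begin{enumerate}
\item[(a)] if $D\neq j$, then $j\notin\Sh$;
\item[(b)] if $D=j$ and the empirical distribution $N/n$ lies in $\mathcal O$, then $j\in\Sh$.
\end{enumerate}
Let $R_\eps$ be the residual matrix at the minimiser. The Karush-Kuhn-Tucker conditions state that
\begin{equation}\label{eq:kkt}
n^{-2}\langle\bar K^{(s)},R_\eps\rangle\leq\lambda\quad\text{for every feature }s,\quad\text{with equality if }s\in\Sh .
\end{equation}

\emph{Step 2: proof of (a).} If $D\neq j$, the feature $X^{(j,u)}$ with $u=\bU$ exists, and it equals $(1+\eps)X^{(j)}$ on the whole sample. For $x,x'\in\{-1,1\}$, we have $k(x,x')=1-B+Bxx'$. The same formula holds for the rescaled values, with some $B'>B$ in place of $B$. Hence $\bar K^{(j,u)}=(B'/B)\bar K^{(j)}$. If $j\in\Sh$, this feature violates \eqref{eq:kkt}.

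\emph{Step 3: proof of (b).} Consider first the HSIC-Lasso on the original $m$ features. In terms of empirical covariances,
\[
n^{-2}\langle\bar K^{(j)},\bar K^{(r)}\rangle=B^2\,\widehat{\operatorname{cov}}(X^{(j)},X^{(r)})^2,\qquad n^{-2}\langle\bar K^{(j)},\bar L\rangle=B^2\,\widehat{\operatorname{cov}}(X^{(j)},Y)^2 .
\]
At $P_a$, these equal $B^2\one\{j=r\}$ and $B^2a^2$. So, for $N/n$ near $P_a$, the minimiser $\beta^*$ is unique, and all its entries are close to $\beta_0=a^2-\lambda/B^2\in(0,a)$.

Let $R$ be the corresponding residual matrix and put $g_i=n^{-1}\sum_lR_{il}X_l^{(j)}$. With tildes denoting empirical centring,
\[
g_i=B\Big(\tilde Y_i\,\widehat{\operatorname{cov}}(Y,X^{(j)})-\sum_{r}\beta^*_r\tilde X_i^{(r)}\,\widehat{\operatorname{cov}}(X^{(r)},X^{(j)})\Big).
\]
As $N/n\to P_a$, this approaches $B(aY_i-\beta_0X_i^{(j)})$, uniformly in $i$. We can therefore choose $\mathcal O$ such that, for $N/n\in\mathcal O$ and all $i$ and $j$, the minimiser $\beta^*$ is unique and
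\[
\beta^*_j>0,\qquad Y_ig_i\geq c_0:=B(a-\beta_0)/2,\qquad|g_i|\leq3B .
\]

Now fix $n>3B/c_0$ and a sample as in (b), and let $\eps\to0$ in the problem with all features. Its minimisers are bounded because $\lambda>0$. Every limit point minimises the problem at $\eps=0$, in which the added features are exact copies. Hence $R_\eps\to R$, and the total coefficient of $X^{(j)}$ and its copies tends to $\beta^*_j>0$.

Consider a copy $X^{(j,u)}$ and write its sample values as $X_i^{(j)}+\eps h_i$. Since $D=j\geq1$, the $U_i$ are distinct. If they all occurred in $u$, then $u$ would be a permutation of $\bU$, contradicting $D(u)\neq j$. Thus $h_i=-n^2Y_i$ for at least one $i$, and $|h_i|=1$ for all $i$ not of this kind. It follows that
\[
\sum_ih_ig_i\leq3Bn-c_0n^2<0 .
\]
The derivative at $\eps=0$ of the $(i,l)$-entry of the copy's kernel matrix is $-C(X_i^{(j)}-X_l^{(j)})(h_i-h_l)$, where $C>0$ depends only on the bandwidth. The matrices $R_\eps$ and $R$ are symmetric with zero row sums. Therefore
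\[
\eps^{-1}\langle\bar K^{(j,u)}-\bar K^{(j)},R_\eps\rangle\ \to\ -C\sum_{i,l}(X_i^{(j)}-X_l^{(j)})(h_i-h_l)R_{il}=2Cn\sum_ih_ig_i<0 .
\]
By \eqref{eq:kkt}, no copy of $X^{(j)}$ is selected when $\eps$ is small. As the total coefficient is positive, $j\in\Sh$. There are finitely many samples and features, so one $\eps_n$ serves for all of them.

\emph{Step 4: proof of (i).} Let $\mathcal Q_n$ consist of the laws of the features and the response under $Q_{P,\tau,\omega}$, where $P$ is within $n^{-1/3}$ of $P_a$ in total variation and $\tau$ takes values in $[m]$. By Chebyshev's inequality, the event $\Delta\cap\{N/n\in\mathcal O\}$ has probability tending to one, uniformly over these distributions. On this event, (a) and (b) give $\Sh\cap[m]=\{D\}=\{\js\}$. Off it, the definition of $\jh$ is immaterial.

An estimator based on the features and the response is a function of $(\bW,\bU)$. The lower bound in Theorem~\ref{th:local}, with $P_0=P_a$ and the present $\G$, uses only the distributions $Q_{P_{n,h},\tau,\omega}$ with $h$ fixed and $\tau$ taking values in $[m]$. For large $n$, these give members of $\mathcal Q_n$. The same proof therefore yields (i).

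\emph{Step 5: proof of (ii).} Let $P_0$ be uniform on $\{-1,1\}^2$, so that $X^{(1)}$ and $Y$ are independent. Regard $\varphi_n$ as a function of $(\bW,\bU)$ and define $\varphi'$ and $\bar\varphi$ as in the proof of Theorem~\ref{th:test}. The counts $N$ are sufficient, so $\bar\varphi=\E_{P_a^n}[\varphi'\,|\,N]$ as well.

For any $\{0,1\}$-valued table that vanishes when $N/n\notin\mathcal O$, (a) and (b) give $\{1\in\Sh\}=\{D=1\}$. Take $\tau=\one\{N/n\in\mathcal O,\ \bar\varphi>\alpha\}$ and average the level condition for $Q_{P_0,\tau,\omega}$ over the keys. This gives $\E_{P_0^n}[(\bar\varphi-\alpha)\tau]\leq0$. Every value of $N$ has positive probability under $P_0^n$, so $\bar\varphi\leq\alpha$ whenever $N/n\in\mathcal O$.

Now take $\tau=\one\{N/n\in\mathcal O\}$ under $P_a$. For every key, $\{1\in\Sh\}$ has probability $\rho\,P_a^n(N/n\in\mathcal O)\to1$. The average of $\E[\varphi_n\one\{1\in\Sh\}]$ over the keys is $\rho\,\E_{P_a^n}[\bar\varphi\,\tau]$, which is at most $\alpha$ times this probability. A key that does not exceed the average defines $Q_n$.\qed

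\subsection{Proof of Corollary~\ref{cor:vc}}
Let $x_1,\dots,x_d$ be shattered, and for each $v\in\{-1,1\}^d$ fix a classifier with the values $v$ on these points. Put $\gamma=\frac18\sqrt{d/n}$. For $s\in\{-1,1\}^d$, let $P_s$ make $X$ uniform on the $x_i$ and $Y\in\{-1,1\}$ with $\E[Y\,|\,X=x_i]=\gamma s_i$. The risks of the classifiers are $\theta_v(P_s)=\frac12-\gamma\,v^Ts/(2d)$. With $H$ denoting the Hamming distance,
\[
\max_v|\theta_v(P_s)-\theta_v(P_{s'})|=\gamma H(s,s')/d .
\]

Take $w_v=\gamma/10$. Given simultaneous estimators with maximal error probability $r$, let $\hat s$ be a vector whose targets are all within $\gamma/10$ of the estimates, if one exists, and arbitrary otherwise. When the estimators do not err, $H(\hat s,s)\leq d/5$. Hence $\E H(\hat s,s)\leq d/5+4rd/5$ for all $s$.

If $H(s,s')=1$, the Kullback-Leibler divergence between $P_s^n$ and $P_{s'}^n$ is $\frac nd\gamma\log\frac{1+\gamma}{1-\gamma}\leq3n\gamma^2/d=3/64$. By Pinsker's inequality, their total variation distance is below $1/5$. Assouad's lemma \citep[Theorem~2.12]{tsybakov} gives $\max_s\E H(\hat s,s)\geq\frac d2(1-\frac15)=2d/5$.

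Therefore $\Rsim\geq1/4$, and Theorem~\ref{th:finite} with $m=2^d$ yields $R(\js)\geq1/8>1/9$. The algorithm outputs the classifier with index $\js$.\qed

\end{document}
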